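\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Communication-Rounds Tradeoff\\ for Common Randomness and Secret Key Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the value of interaction for two players who hold correlated samples and want to agree on a random key. Bafna, Ghazi, Golowich and Sudan exhibited a source from which a key of any prescribed length can be obtained with $r+1$ messages of $\lceil\log n\rceil$ bits, while $r/2-2$ messages require $n/\mathrm{polylog}\,n$ bits when the key is long. We give a short proof of their theorem, for the same source and with stronger parameters: even with $r$ messages, a key of min-entropy $\ell$ costs $\min\{\ell-O(1),\Omega(n/r^2)\}$ bits. A one-sided bound on a likelihood ratio lets us analyze the protocol on \emph{independent} inputs only. This removes the need for set disjointness, for the pointer verification problem, and for round elimination over correlated distributions. The only outside result used is Hoeffding's lemma.
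\end{abstract}

\section{Introduction}

\subsection{Problem Definition}

In \emph{Common Randomness Generation (CRG)}, pairs $(X_1,Y_1),\dots,(X_t,Y_t)$ are drawn independently from a known source $\mu$. Alice sees the $X$'s and Bob sees the $Y$'s. They may toss private coins, and the number $t$ of samples is theirs to choose. After exchanging messages they output keys $K_A$ and $K_B$ from a finite set. Their protocol achieves \emph{$(\ell,\eps)$-CRG} if $\Pr[K_A=K_B]\ge 1-\eps$ and neither key takes any one value with probability more than $2^{-\ell}$. It achieves \emph{$(\ell,\eps)$-Secret Key Generation (SKG)} if, in addition, each key has mutual information $o(1)$ with the transcript.

An \emph{$(r,c)$-protocol} has at most $r$ alternating messages, of total length at most $c$. Alice sends the first one, unless we call the protocol \emph{Bob-first}. Messages may be empty, so every $(r,c)$-protocol is also a Bob-first $(r+1,c)$-protocol. As usual, a protocol is defined on all pairs of inputs and its messages are prefix-free, so it has at most $2^c$ transcripts.\footnote{If the ends of messages are signalled for free, a prefix-free encoding turns $c$ into $2c$ plus the number of rounds. This affects only the constants in our results.}

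\subsection{History}

The two problems go back to Maurer~\cite{Maurer} and to Ahlswede and Csisz\'ar~\cite{AC}. Tyagi~\cite{Tyagi} found a source with a constant-factor gap between one and two rounds. The first separation for many rounds is due to Bafna, Ghazi, Golowich and Sudan~\cite{BGGS}, who introduced the \emph{pointer chasing source} $\mu_{r,n,L}$. Their main theorem says that $r+1$ rounds and $(r+1)\lceil\log n\rceil$ bits suffice for $(L,0)$-CRG, whereas for all $\eps<1$ and $r$ there are $\eta>0$, $\beta$ and $n_0$ such that, for all $n\ge n_0$, $L$ and $\ell$,
\begin{equation}\label{eq:bggs}
\text{no $\bigl(r/2-2,\ \min\{\eta\ell-\beta,\ n/\log^\beta n\}\bigr)$-protocol achieves $(\ell,\eps)$-CRG.}
\end{equation}
They prove the same for SKG. The proof combines the lower bound for set disjointness~\cite{Razborov} with a long round elimination argument for an auxiliary ``pointer verification'' problem.

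The closest later work is that of Golowich and Sudan~\cite{GS}. For the same source they came within one round of the optimal round bound, at the price of lowering the communication bound to $\sqrt n/\mathrm{polylog}\,n$. They also treated the amortized setting, which we do not consider. They point out that a tight result would have the optimal number of rounds together with communication $n/\mathrm{polylog}\,n$.

Pointer chasing on independent inputs is well understood, starting with Nisan and Wigderson~\cite{NW}; see~\cite{KNTZ,Yehudayoff,MYZ} for randomized bounds, \cite{AN} for permutations, and \cite{Viola} for a very short proof in the deterministic case. These bounds do not directly apply to CRG, where the inputs are correlated and no particular output is required.

\subsection{Our Results}

We prove the theorems of~\cite{BGGS} in the following stronger form.

\begin{theorem}[Tradeoff for Common Randomness Generation]\label{thm:crg}
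Let $r,n,L$ be positive integers, let $0\le\eps<1$, and put $\gamma=1-\eps$.
\begin{enumerate}
\item Some $(r+1,(r+1)\lceil\log n\rceil)$-protocol achieves $(L,0)$-CRG from $\mu_{r,n,L}$.
\item For every $\ell$, no $(r,c)$-protocol, and indeed no Bob-first $(r+1,c)$-protocol, achieves $(\ell,\eps)$-CRG from $\mu_{r,n,L}$ if
\[
c\le\min\Bigl\{\ell-2\log\frac3\gamma,\ \Bigl(\frac{\gamma}{100r}\Bigr)^2n-1\Bigr\}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Tradeoff for Secret Key Generation]\label{thm:skg}
Both parts of Theorem~\ref{thm:crg} hold with SKG in place of CRG.
\end{theorem}

To recover~\eqref{eq:bggs}, take $\eta=1$ and $\beta=2\log(3/\gamma)$, and choose $n_0$ so that $n/\log^\beta n\le(\gamma/100r)^2n-1$ for all $n\ge n_0$. Part~1 shows that the number of rounds in Part~2 cannot be increased. Thus we also obtain the tight non-amortized statement described in~\cite{GS}.

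\subsection{Brief Overview of Construction and Proofs}

In the source $\mu$, each player has a table of $n$ random strings. The two tables are forced to agree at one position, which lies at the end of a chain of pointers held alternately by the players. Let $\nu$ be the same distribution without the forced agreement, so that the inputs are independent. Following~\cite{BGGS}, we show that a protocol with too few rounds cannot tell $\mu$ from $\nu$, and we deduce that it cannot produce a key.

The difficulty in~\cite{BGGS} comes from following the protocol on correlated inputs. Our main observation is that this is unnecessary. Reveal the transcript and the chain of pointers. The likelihood ratio of $\mu$ to $\nu$ is then $2^L$ times the $\nu$-probability that the two strings at the end of the chain coincide. This ratio can be huge, but total variation distance depends only on how far it falls \emph{below} $1$. On average it falls very little, provided that each of the two strings is nearly uniform under $\nu$. That is a statement about independent inputs, and the usual pointer chasing induction proves it.

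Several ingredients are borrowed. The source, its protocol, the plan of comparing $\mu$ with $\nu$ after hashing the keys, and the reduction to one sample come from~\cite{BGGS}. The hashing estimate is the computation behind the leftover hash lemma~\cite{ILL}. The induction is that of~\cite{NW}, run in total variation distance as in~\cite{KNTZ}, and the martingale on permutations is Maurey's~\cite{Maurey}. Bounding a likelihood ratio from one side is familiar from corruption bounds~\cite{Razborov} and from Patarin's H-coefficient technique~\cite{Patarin}. Our contribution is to apply it so that the correlation in the source costs only a few lines.

\paragraph{Organization of Rest of the Paper.}
Section~\ref{sec:constr} defines the source. Section~\ref{sec:ind} states an indistinguishability theorem and derives Theorems~\ref{thm:crg} and~\ref{thm:skg} from it. Section~\ref{sec:proof} proves that theorem.

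\section{Construction}\label{sec:constr}

We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$, and logarithms are binary. The total variation distance between two distributions is $\Delta(P,Q)=\sum_\omega(Q(\omega)-P(\omega))_+$. We use $\Pi$ both for a protocol and for its transcript.

\begin{definition}[The Pointer Chasing Source~\cite{BGGS}]
Choose $i_0\in[n]$, permutations $\pi_1,\dots,\pi_r$ of $[n]$, and tables $A,B:[n]\to\{0,1\}^L$, all uniformly and independently. Put $i_k=\pi_k(i_{k-1})$ for $1\le k\le r$. Alice's and Bob's inputs are
\[
X=(i_0,\pi_2,\pi_4,\dots,A),\qquad Y=(\pi_1,\pi_3,\dots,B).
\]
Let $\nu=\nu_{r,n,L}$ be the law of $(X,Y)$, and let $\mu=\mu_{r,n,L}$ be its law conditioned on $A(i_r)=B(i_r)$.
\end{definition}

We have exchanged the names of the players in~\cite{BGGS} so that the fast protocol starts with Alice. This is immaterial for the lower bound, which covers $r$ rounds with either player starting.

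Under $\nu$ the inputs are independent. The event $A(i_r)=B(i_r)$ has probability $2^{-L}$ whatever $i_0,\pi_1,\dots,\pi_r$ are. So these remain uniform and independent under $\mu$, and
\begin{equation}\label{eq:density}
\mu(x,y)=2^L\cdot\mathbf 1[A(i_r)=B(i_r)]\cdot\nu(x,y).
\end{equation}
We say that Alice \emph{owns} $i_k$ for even $k$ and that Bob owns it for odd $k$. The owner of $i_k$ can compute it from the earlier pointers.

\begin{lemma}[Upper bound~\cite{BGGS}]\label{lem:upper}
Some $(r+1,(r+1)\lceil\log n\rceil)$-protocol achieves $(L,0)$-SKG, and hence $(L,0)$-CRG, from $\mu_{r,n,L}$.
\end{lemma}

\begin{proof}
For $k=0,\dots,r$, the owner of $i_k$ announces it in round $k+1$. The players output $A(i_r)$ and $B(i_r)$. These are equal, uniform, and independent of the transcript $(i_0,\dots,i_r)$.
\end{proof}

We will use the standard \emph{rectangle property}. Let $W$ be a sequence in which each entry is a function of the earlier entries and of one specified player's input. Then each event $\{W=w\}$ is a product set, so inputs that are independent remain independent given $W$. Private coins may be counted as part of the inputs.

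\section{Related Indistinguishability Problems}\label{sec:ind}

\subsection{The Main Indistinguishability Claim}

A player's \emph{view} consists of that player's input and the transcript.

\begin{definition}
Two distributions on pairs of inputs are \emph{$(\theta,r,c)$-indistinguishable} if, for every deterministic Bob-first $(r,c)$-protocol and each player, the two resulting laws of the player's view are at distance at most $\theta$.
\end{definition}

By fixing the coins and averaging, the same bound then holds for randomized protocols, even when all the coins are added to the view.

\begin{theorem}\label{thm:ind}
For all positive integers $r,n,L$ and all $c>0$, the distributions $\mu_{r,n,L}$ and $\nu_{r,n,L}$ are $(9r\sqrt{c/n},\,r+1,\,c)$-indistinguishable.
\end{theorem}

We prove this in Section~\ref{sec:proof}. Note that the bound does not depend on $L$.

\subsection{Reduction to Common Randomness Generation}

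\begin{proposition}\label{prop:hash}
Suppose $\mu^t$ and $\nu^t$ are $(\theta,r+1,c+1)$-indistinguishable. If a Bob-first $(r+1,c)$-protocol $\Pi$ achieves $(\ell,\eps)$-CRG from $t$ samples of $\mu$, then $1-\eps\le 2^{(c-\ell)/2}+4\theta$.
\end{proposition}

\begin{proof}
Fix a function $h$ from keys to $\{-1,1\}$, and put $a=h(K_A)$ and $b=h(K_B)$. The sender of message $r+1$ knows the whole transcript, and so can append his or her own sign to that message. The receiver's view and coins then determine $(\Pi,a,b)$. Hence the laws of this triple under $\mu^t$ and $\nu^t$ are at distance at most $\theta$.

Let $s(\tau)=\E_{\nu^t}[b\mid\Pi=\tau]$, with $s(\tau)=0$ if $\tau$ has probability zero. Under $\nu^t$ the signs are independent given $\Pi$, so $a\,(b-s(\Pi))$ has mean zero. It takes values in $[-2,2]$, so its mean under $\mu^t$ is at most $4\theta$. Writing $p(\tau,k)=\Pr_{\mu^t}[\Pi=\tau,K_A=k]$, we get
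\[
\E_{\mu^t}[ab]\le\E_{\mu^t}[a\,s(\Pi)]+4\theta\le\sum_\tau\Bigl|\sum_k p(\tau,k)h(k)\Bigr|+4\theta .
\]
Now average over a uniformly random $h$. The left side becomes $\Pr_{\mu^t}[K_A=K_B]\ge1-\eps$. By two uses of Cauchy--Schwarz, the sum on the right becomes at most
\[
\sum_\tau\Bigl(\sum_k p(\tau,k)^2\Bigr)^{1/2}\le\Bigl(2^c\sum_{\tau,k}p(\tau,k)^2\Bigr)^{1/2}\le 2^{(c-\ell)/2},
\]
since the numbers $p(\tau,k)$ sum to $1$ and are at most $2^{-\ell}$.
\end{proof}

\subsection{Reduction to a Single Sample}

The next argument is that of~\cite[Proposition 3.4]{BGGS}, and we include it in full.

\begin{proposition}\label{prop:one}
If $\mu_{r,n,tL}$ and $\nu_{r,n,tL}$ are $(\theta,r+1,c)$-indistinguishable, then so are $\mu_{r,n,L}^t$ and $\nu_{r,n,L}^t$.
\end{proposition}

\begin{proof}
Given one sample with strings of length $tL$, cut its tables into tables $A_1,\dots,A_t$ and $B_1,\dots,B_t$ with strings of length $L$. The players share independent uniform permutations $\sigma_{k,s}$ of $[n]$, for $0\le k\le r$ and $s\in[t]$. Without communicating, they form an $s$-th new sample with
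\[
\text{start }\ \sigma_{0,s}(i_0),\qquad
\text{permutations }\ \sigma_{k,s}\circ\pi_k\circ\sigma_{k-1,s}^{-1},\qquad
\text{tables }\ A_s\circ\sigma_{r,s}^{-1},\ \ B_s\circ\sigma_{r,s}^{-1}.
\]
The new starts and permutations are uniform and independent, because in order of increasing $k$ each involves a fresh $\sigma_{k,s}$. The $s$-th new chain ends at $\sigma_{r,s}(i_r)$. Given $i_0$ and all the $\pi$'s and $\sigma$'s, the new tables are uniform and independent, except that under $\mu_{r,n,tL}$ the $s$-th pair is conditioned to agree at $\sigma_{r,s}(i_r)$. So the new samples have law $\mu_{r,n,L}^t$ or $\nu_{r,n,L}^t$, according to the law of the old one.

For fixed $\sigma$'s, a protocol on the new samples is a protocol on the old sample, and each new view is a function of the old view. Averaging over the $\sigma$'s finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:crg} and~\ref{thm:skg}]
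Part~1 of both is Lemma~\ref{lem:upper}. For Part~2, suppose a Bob-first $(r+1,c)$-protocol achieves $(\ell,\eps)$-CRG from $t$ samples. Apply Theorem~\ref{thm:ind} with $tL$ and $c+1$ in place of $L$ and $c$, and then Propositions~\ref{prop:one} and~\ref{prop:hash}. This gives
\[
\gamma\le 2^{(c-\ell)/2}+36r\sqrt{(c+1)/n}.
\]
For $c$ as in Theorem~\ref{thm:crg}, the right side is at most $\gamma/3+0.36\gamma<\gamma$, a contradiction. Part~2 for SKG follows because a protocol for SKG is a protocol for CRG.
\end{proof}

\section{Proof of Theorem~\ref{thm:ind}}\label{sec:proof}

Fix a deterministic Bob-first $(r+1,c)$-protocol with transcript $\Pi=(M_1,\dots,M_{r+1})$, and put $\delta=\sqrt{2c/n}$. From now on, \emph{all probabilities involving the inputs refer to $\nu$} unless $\mu$ is named.

\subsection{Preliminaries}

Let $Z$ take values in a finite set $\Omega$, and let $U$ be uniform on $\Omega$ and independent of everything else. We write $d(Z\mid W)$ for the distance between the laws of $(W,Z)$ and $(W,U)$. Equivalently, it is the average over $w$ of the distance from uniform of the law of $Z$ given $W=w$. Replacing $W$ by a function of $W$ cannot increase it, and
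\begin{equation}\label{eq:test}
d(Z\mid W)=\max_{0\le\varphi\le1}\ \bigl(\E\,\varphi(W,Z)-\E\,\varphi(W,U)\bigr).
\end{equation}
The letter $J$ always denotes a uniform element of $[n]$, independent of everything else.

We also use Hoeffding's lemma~\cite{Hoeffding}: if $D$ has mean zero and lies in an interval of length $w$, then $\E\,e^{\lambda D}\le e^{\lambda^2w^2/8}$ for all real $\lambda$.

\subsection{Reduction to Independent Inputs}

Let $V=(\Pi,i_0,\dots,i_r)$. The main lemma says that, under $\nu$, both strings at the end of the chain are nearly uniform given $V$.

\begin{lemma}\label{lem:main}
Both $d(A(i_r)\mid V)$ and $d(B(i_r)\mid V)$ are at most $(2r+1)\delta$.
\end{lemma}

We first show how the theorem follows. This is the only step of the section in which $\mu$ appears.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
We treat Alice's view; for Bob's, exchange $X$ with $Y$ and $A$ with $B$. It suffices to compare the two laws of $(X,V)$, which we denote by $\mu(x,v)$ and $\nu(x,v)$.

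Let $q_v$ be the law of $B(i_r)$ given $V=v$. A pair $(x,v)$ with $\nu(x,v)>0$ determines the value $u$ of $A(i_r)$. By the rectangle property, $X$ and $Y$ are independent given $V$. So~\eqref{eq:density} gives
\[
\frac{\mu(x,v)}{\nu(x,v)}=2^L\Pr[B(i_r)=u\mid X=x,\,V=v]=2^Lq_v(u).
\]
Put $\psi(v,u)=(1-2^Lq_v(u))_+$, which lies in $[0,1]$. By~\eqref{eq:test}, the distance between the two laws is
\[
\sum_{x,v}\bigl(\nu(x,v)-\mu(x,v)\bigr)_+=\E\,\psi(V,A(i_r))\le\E\,\psi(V,U)+d(A(i_r)\mid V).
\]
Moreover,
\[
\E\,\psi(V,U)=\E\sum_u\bigl(2^{-L}-q_V(u)\bigr)_+=d(B(i_r)\mid V).
\]
By Lemma~\ref{lem:main}, the distance is at most $(4r+2)\delta\le9r\sqrt{c/n}$.
\end{proof}

\subsection{The Case of a Single Table}

A short message says little about a random entry of a random table. One argument covers both the permutations and the tables of strings.

\begin{lemma}\label{lem:index}
Let $F$ be a uniform permutation of $[n]$, or a uniform function from $[n]$ to a finite set. Let $S$ be independent of $F$, and let $M$ be any random variable with at most $2^c$ values. Then $d(F(J)\mid S,M,J)\le\delta$.
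\end{lemma}

\begin{proof}
Conditioning on a value of $S$ leaves $F$ uniform, so we may assume that $S$ is constant. By~\eqref{eq:test}, for some $\varphi$ with values in $[0,1]$ we have $d(F(J)\mid M,J)=\E\,g_M(F)$, where
\[
g_m(f)=\frac1n\sum_{j=1}^n\bigl(\varphi(m,j,f(j))-\E\,\varphi(m,j,U)\bigr).
\]
Fix $m$. Each $F(j)$ is uniform, so $\E\,g_m(F)=0$. Reveal $F(1),\dots,F(n)$ in order, and consider the martingale of conditional expectations of $g_m(F)$. Given the earlier entries, let $u$ and $u'$ be two possible values of $F(j)$. The completions with $F(j)=u$ are matched with those with $F(j)=u'$ by changing at most two entries: for a function change $F(j)$, and for a permutation exchange the values $u$ and $u'$. This changes $g_m$ by at most $2/n$. So, given the past, each increment of the martingale lies in an interval of length $2/n$. Applying Hoeffding's lemma $n$ times gives $\E\,e^{\lambda g_m(F)}\le e^{\lambda^2/(2n)}$.

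By Jensen's inequality,
\[
e^{\lambda\,\E\,g_M(F)}\le\E\,e^{\lambda g_M(F)}\le\sum_m\E\,e^{\lambda g_m(F)}\le e^{c+\lambda^2/(2n)}.
\]
Taking $\lambda=\sqrt{2cn}$ yields $\E\,g_M(F)\le\sqrt{2c/n}$.
\end{proof}

\subsection{The Induction: Proof of Lemma~\ref{lem:main}}

Since Bob speaks first, the message $M_{k+1}$ is sent by the player who does \emph{not} own $i_k$. For $0\le k\le r$, put
\[
W_k=(A,B,M_1,\dots,M_{k+1},i_0,\dots,i_{k-1}).
\]
By the rectangle property, $X$ and $Y$ are independent given $W_k$. We show by induction that
\begin{equation}\label{eq:chase}
d(i_k\mid W_k)\le k\delta\qquad(0\le k\le r).
\end{equation}

For $k=0$, the variable $W_0$ is a function of $(A,Y)$, which is independent of $i_0$.

Let $k\ge1$ and write $W=W_{k-1}$. Say that Bob owns $i_k$; otherwise exchange $X$ and $Y$ in what follows. Then $\pi_k$ is part of $Y$, while $i_{k-1}$ and $M_{k+1}$ are functions of $(W,X)$. In particular $W_k$ is a function of $(W,X)$. Let $\varphi(w,j)\in[0,1]$ be the distance from uniform of the law of $\pi_k(j)$ given $W=w$. Conditioning on $X$ in addition to $W$ fixes $i_{k-1}$ and does not change the law of $\pi_k$. Together with~\eqref{eq:test}, this gives
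\[
d(i_k\mid W_k)\le d(i_k\mid W,X)=\E\,\varphi(W,i_{k-1})\le\E\,\varphi(W,J)+d(i_{k-1}\mid W).
\]
The last term is at most $(k-1)\delta$ by induction. The term before it equals $d(\pi_k(J)\mid W,J)$. It is at most $\delta$ by Lemma~\ref{lem:index}, applied with $M=(M_1,\dots,M_k)$ and with $S=(A,B,i_0,\dots,i_{k-2})$, which is independent of $\pi_k$. This proves~\eqref{eq:chase}.

Finally, let $T$ be either of the tables $A$ and $B$, and let $V'=(\Pi,i_0,\dots,i_{r-1})$. Then $V=(V',i_r)$ and $W_r=(A,B,V')$. Writing $\approx_\theta$ for laws at distance at most $\theta$, we have
\[
\bigl(V',i_r,T(i_r)\bigr)\ \approx_{r\delta}\ \bigl(V',J,T(J)\bigr)\ \approx_{\delta}\ \bigl(V',J,U\bigr)\ \approx_{r\delta}\ \bigl(V',i_r,U\bigr).
\]
The first and third steps follow from~\eqref{eq:chase} with $k=r$, because $W_r$ contains both $V'$ and $T$. The second is Lemma~\ref{lem:index}, applied with $M=\Pi$ and with $S=(i_0,\dots,i_{r-1})$, which is independent of $T$. Hence $d(T(i_r)\mid V)\le(2r+1)\delta$. \qed

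\end{document}
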